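\documentclass[twoside,a4paper,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathbf g}
\newcommand{\gR}{\mathbf g_{\mathrm R}}
\newcommand{\Met}{\mathrm{Met}}
\newcommand{\dd}{\mathrm d}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Generic horizons and incompleteness]{On the generic nondegeneracy of horizons and the incompleteness of compact spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Sard theorem for horizons in spacetimes of dimension at most four: for almost every widening of the light cones, all imprisoned generators are exponentially blue-shifted, hence incomplete. No energy condition, and no regularity of the horizon, is assumed. It follows that, in these dimensions, incompleteness is generic in the $C^k$-topology, $k=2,\ldots,\infty$, for compact spacetimes that are not totally vicious and for tori without contractible closed timelike curves.
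\end{abstract}

\maketitle

\section{Introduction}

A compact Lorentzian manifold need not be geodesically complete, and a basic question about generic geodesic flows in indefinite signature is whether completeness is the rule or the exception. On the two-torus it is the exception: a $C^\infty$-open and dense set of metrics has an incomplete closed lightlike geodesic. See Carri\`ere and Rozoy \cite{CarRoz}, and the argument of Ghys given in \cite{ColBih}. This rests on the dynamics of circle diffeomorphisms.

In any dimension, Biliotti, Javaloyes and Piccione \cite{BilJavPic} deduce from their semi-Riemannian bumpy metric theorem that a generic metric has no \emph{periodic} lightlike geodesic. So if a light ray of a generic metric closes up, its velocity comes back multiplied by a factor different from $1$, and the ray is incomplete. This says nothing about light rays that recur without closing, and no $C^\infty$ closing lemma is available to reduce that case to the closed one.

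The same difficulty appears in General Relativity. In his work on chronology protection \cite{Haw}, Hawking studies compactly generated Cauchy horizons through a closed generator, which one expects to be blue-shifted at each turn. Chru\'sciel and Isenberg \cite{ChrIse} showed that the generators can have much more complicated dynamics. What is known in general is that they are complete to the past \cite{HawEll,Min}, which leaves open whether there is any blue-shift at all. In the theory of compact horizons of Einstein's equations, the presence of a blue-shift is the classical hypothesis of \emph{nondegeneracy} \cite{MonIse,GurMin}.

Our first result (Theorem~\ref{thm:sard}) is an analogue of the bumpy metric theorem for such generators, closed or not. Let $\g$ be a smooth Lorentzian metric in dimension $n\le4$, let $\gR$ be a Riemannian metric, and widen the light cones by setting $\g_s=\g-s\gR$. Consider the boundaries of any increasing family of future sets of the metrics $\g_s$; Cauchy horizons and chronology horizons arise in this way. Then, for almost every $s$, all the generators that stay in a given compact set are blue-shifted at a uniform exponential rate.

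Our second result (Theorem~\ref{thm:main}) concerns compact manifolds of dimension $n\le4$. We call a metric \emph{causally restricted} if, on some finite time-oriented covering, either it is not totally vicious, or the first Betti number is at least two and the homology classes of the closed future timelike curves lie in a half-space. We prove that every such metric is a $C^k$-limit of metrics that are incomplete together with all their small perturbations, for $k=2,\ldots,\infty$. For $k\ge3$ the incompleteness holds in all three causal senses (Proposition~\ref{prop:three}). For instance, near a flat Lorentzian metric on $\mathbb T^3$ or $\mathbb T^4$ the complete metrics are nowhere dense in the $C^\infty$-topology.

This does not settle the question of generic incompleteness in full. We prove nothing about it in dimension $n\ge5$, nor for metrics that are not causally restricted, such as the totally vicious metrics on $\mathbb S^3$. Our perturbations are also not meant to preserve any field equation.

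The proof of the first result does not close orbits. The volume of the future set in a compact region is a monotone function of $s$, so it has a finite derivative almost everywhere. We show that the derivative is infinite when there is a non periodic invariant measure without blue-shift. Along a typical ray of such a measure, a widening of size $h$ pushes the horizon into the past by an amount $\delta$ that is at least of order $\sqrt h$ on average. Each unit piece of the ray then contributes a causal diamond of volume $\delta^{n/2}$. Dimension four is critical for this count: one diamond has volume of order $h$, and one needs many disjoint ones.

Several ingredients have predecessors. The deformation of a light ray into a timelike curve, governed by its affine parameter, goes back to Hawking and Ellis \cite[Proposition~6.4.4 and Lemma~8.5.5]{HawEll}; see also \cite{Min}. We use a nonlinear version of it. Exploiting the differentiability of a monotone quantity is in the spirit of Struwe \cite{Str}. Sard type results that hold in low dimension because of a quadratic estimate along minimizers are familiar from the study of the Mather quotient \cite{FatFigRif}. The cone of homology classes in Section~\ref{sec:completeness} is essentially Suhr's stable time cone \cite{Suh}, and we approximate it by the cycles of a finite graph, as Fried \cite{Fri} does for flows. Appendix~\ref{sec:app} treats a closed light ray by a perturbation of the curvature in the style of Klingenberg and Takens \cite{KliTak}.

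\section{Nondegeneracy of imprisoned generators}
\label{sec:horizons}

Lorentzian metrics have index $1$, so that timelike vectors satisfy $\g(v,v)<0$. Timelike curves are piecewise smooth. We use elementary causality theory as in \cite{HawEll,One83}, and \cite{Chr} for metrics of class $C^2$. In particular, a causal curve that is not an unbroken lightlike pregeodesic can be deformed, with fixed endpoints, into a timelike curve.

\subsection{Blue-shifting sets}
Let $(N,\g)$ be a Lorentzian manifold of dimension $n\ge2$. Fix a smooth Riemannian metric $\gR$ on $N$, with unit tangent bundle $SN$. Lengths, distances and volumes always refer to $\gR$. A $\g$-geodesic $c$ reparameterized by $\gR$-arclength satisfies
\[
\nabla_{\dot c}\dot c=\kappa(\dot c)\,\dot c,\qquad \kappa(v)=-\tfrac12(\nabla_v\gR)(v,v),
\]
where $\nabla$ is the Levi--Civita connection of $\g$. These curves define a local flow $\varphi^t$ on $SN$, and we write $c_v$ for the curve with $\dot c_v(0)=v$. An affine parameter $\tau$ along $c$ is given by
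\begin{equation}\label{eq:affine}
\frac{\dd\tau}{\dd t}=\exp\int_0^t\kappa(\dot c).
\end{equation}
By a \emph{closed} lightlike geodesic we mean a closed orbit of $\varphi$ made of lightlike vectors. It is \emph{periodic} if the integral of $\kappa$ over it vanishes, that is, if its affine parameterization is periodic.

\begin{defin}
A compact $\varphi$-invariant set $\mathcal G\subset SN$ of lightlike vectors is \emph{blue-shifting} if there is $T>0$ such that $\int_0^T\kappa(\varphi^tv)\,\dd t<0$ for all $v\in\mathcal G$.
\end{defin}

In this case, by compactness, the right hand side of \eqref{eq:affine} decays exponentially, uniformly on $\mathcal G$. Thus the affine velocity grows exponentially in $t$, and all the geodesics of $\mathcal G$ are forward incomplete.

If $\mathcal G$ is not blue-shifting, it contains arbitrarily long orbit segments on which $\kappa$ has nonnegative mean. Taking a limit of the corresponding measures, and then an ergodic component, we find an ergodic probability measure $\mu$ on $\mathcal G$ with $\int\kappa\,\dd\mu\ge0$.

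For the rest of the section, $\g$ is smooth and $I$ is an open interval such that the tensors
\[
\g_s=\g-s\,\gR,\qquad s\in I,
\]
are Lorentzian and time-oriented by one smooth vector field $X$. If $s<s'$, future $\g_s$-causal vectors are future $\g_{s'}$-timelike. We write $I_s^\pm$ for the chronological future and past of $\g_s$.

\begin{defin}
A \emph{monotone family of future sets} is a family $(F_s)_{s\in I}$ of open subsets of $N$ such that $I_s^+(F_s)\subset F_s$, and $F_s\subset F_{s'}$ for $s<s'$.
\end{defin}

For such a family $I_s^+(\overline{F_s})\subset F_s$, so that $\partial F_s$ is achronal for $\g_s$. Given a compact set $K\subset N$, let $\mathcal G_s(K)$ be the set of future $\g_s$-lightlike vectors $v\in SN$ such that $c_v$ is defined on $\R$ and contained in $K\cap\partial F_s$. This set of \emph{imprisoned generators} is compact and invariant, and it may be empty.

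\subsection{Pushing a generator into the past}
In this subsection we fix $s$, a monotone family of future sets, a compact set $K$, and a compact neighborhood $K'$ of $K$. The objects $\nabla$, $\kappa$ and $\exp$ are those of $\g_s$. Constants depend only on $\g_s$, $\gR$, $X$, $K$ and $K'$. Set
\[
V(r)=\mathrm{vol}(F_r\cap K'),\qquad k_0=1+\max_{SN|_K}|\kappa|.
\]

Let $c=c_v$ with $v\in\mathcal G_s(K)$. Along $c$, let $Y$ be the multiple of $X$ with $\g_s(Y,\dot c)=-1$. Let $E_1,\ldots,E_{n-2}$ be an orthonormal frame of the spacelike bundle $\{\dot c,X\}^\perp$, parallel for the projected connection. These fields and their derivatives are uniformly bounded, and $\dot c,Y,E_1,\ldots,E_{n-2}$ are uniformly independent. For small $(y,z)\in\R^{n-2}\times\R$ define
\[
\Phi(t,y,z)=\exp_{c(t)}\Big(\sum_ay_aE_a(t)-z\,Y(t)\Big).
\]
Thus $z>0$ is a displacement into the past.

\begin{lem}\label{lem:tube}
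There are $\varepsilon_0,C_0>0$ with the following property. If $y(t)$ and $z(t)$ are of class $C^1$ with $|y|,|\dot y|,|z|,|\dot z|\le\varepsilon_0$, and if $0\le h\le\varepsilon_0$, then $\sigma(t)=\Phi(t,y(t),z(t))$ lies in $K'$, it satisfies $\g_{s+h}(\dot\sigma,X)<0$, and
\begin{equation}\label{eq:tube}
\g_{s+h}(\dot\sigma,\dot\sigma)\le2(\dot z-\kappa z)+C_0\big(|y|^2+|\dot y|^2+z^2+\dot z^2\big)-\frac h2 .
\end{equation}
\end{lem}
\begin{proof}
Put $W=\sum y_aE_a-zY$, and let a prime denote the covariant derivative along $c$. The vector $\dot\sigma$ is the final value of the Jacobi field along $r\mapsto\exp(rW)$, $r\in[0,1]$, with initial value $\dot c$ and initial derivative $W'$. Up to parallel transport it equals $\dot c+W'+O(|W|^2)$. Hence
\[
\g_s(\dot\sigma,\dot\sigma)=2\g_s(\dot c,W')+O\big(|W|^2+|W'|^2\big).
\]
Differentiating $\g_s(\dot c,W)=z$ gives $\g_s(\dot c,W')=\dot z-\kappa z$. If $\varepsilon_0$ is small, $\dot\sigma$ is so close to $\dot c$ in $TN$ that $\gR(\dot\sigma,\dot\sigma)\ge\frac12$ and the first two assertions hold.
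\end{proof}

\begin{lem}\label{lem:diamond}
There are $\ell,c_0,C_1>0$ and $\delta_0\in\left]0,1\right]$ with the following property. Suppose that $0<\delta\le\delta_0$, $h>0$ and $\Phi(t_0,0,\delta)\in F_{s+h}$. Then $(F_{s+h}\setminus F_s)\cap K'$ contains a set of volume at least $c_0\delta^{n/2}$ that lies within distance $C_1\sqrt\delta$ of the arc $c([t_0+\ell,t_0+2\ell])$.
\end{lem}
\begin{proof}
Choose $\ell\le1/(16k_0)$ so small that $\Phi$ is injective, with Jacobian bounded below, on all boxes of the form $[t,t+\ell]\times\{|y|,|z|\le\ell\}$. Let $B$ be the image under $\Phi$ of
\[
t_0+\ell\le t\le t_0+2\ell,\qquad|y|\le a\sqrt\delta,\qquad\tfrac14\delta\le z\le\tfrac12\delta,
\]
where $a>0$ is a small constant. Its volume and its position are as stated.

Given $(t,y,z)$ in this region, consider the straight segments from $(t_0,0,\delta)$ to $(t,y,z)$ and from $(t,y,z)$ to $(t_0+3\ell,0,0)$. On both of them $\dot z\le-\delta/(8\ell)$ and $|\kappa z|\le\delta/(16\ell)$. Therefore \eqref{eq:tube}, with $h=0$, gives
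\[
\g_s(\dot\sigma,\dot\sigma)\le-\frac\delta{8\ell}+C_0(1+\ell^{-2})(a^2\delta+\delta^2),
\]
which is negative if $a$ and $\delta_0$ are small. So
\[
B\subset I_s^+\big(\Phi(t_0,0,\delta)\big)\cap I_s^-\big(c(t_0+3\ell)\big).
\]
The first set is contained in $F_{s+h}$. The second is disjoint from $F_s$, because $c(t_0+3\ell)\notin F_s$.
\end{proof}

The next lemma uses only the mean of $\kappa$. This matters, since the integral of $\kappa$ along a non closed ray may have unbounded fluctuations.

\begin{lem}\label{lem:riccati}
There are $C,h_0>0$ with the following property. Suppose that the limit $\bar\kappa=\lim_{T\to\infty}\frac1T\int_0^T\kappa(\dot c)\,\dd t$ exists and is nonnegative. Then for $0<h<h_0$ there is a continuous function $z:\left]0,\infty\right[\to\left]0,\delta_0\right]$ such that $\Phi(t,0,z(t))\in F_{s+h}$ for all $t>0$, and
\begin{equation}\label{eq:mean}
\liminf_{T\to\infty}\frac1T\int_0^Tz\,\dd t\ \ge\ \max\Big\{\sqrt{\frac h{8C}},\ \frac{\bar\kappa}C\Big\}.
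\end{equation}
\end{lem}
\begin{proof}
Choose $C\ge C_0(1+8k_0^2)$ so large that $z_0=k_0/C$ satisfies $z_0\le\delta_0$ and $4k_0z_0\le\varepsilon_0$. Let $h_0=\min\{\varepsilon_0,z_0,1/C_0\}$, and let $z$ solve the Riccati equation
\[
\dot z=\kappa z+\frac h8-Cz^2,\qquad z(0)=0.
\]
The right hand side is positive at $z=0$, and it is at most $h/8-z_0<0$ at $z=z_0$. Hence $z$ exists for all $t>0$ and $0<z<z_0$. It follows that $|\dot z-h/8|\le2k_0z$. In particular Lemma~\ref{lem:tube} applies to $\sigma(t)=\Phi(t,0,z(t))$, and it gives
\[
\g_{s+h}(\dot\sigma,\dot\sigma)\le\frac h4-2Cz^2+C_0(1+8k_0^2)z^2+\frac{C_0h^2}{32}-\frac h2<0.
\]
So $\sigma$ is a future $\g_{s+h}$-timelike curve that starts at $c(0)\in\overline{F_{s+h}}$, and $\sigma(t)\in F_{s+h}$ for $t>0$.

Since $\dot z\ge h/8-2k_0z$, the function $\log z$ is bounded on $\left[1,\infty\right[$. Its derivative is $\kappa+h/(8z)-Cz$. Let $\bar z_T$ be the mean of $z$ over $[1,T]$. The mean of $1/z$ over this interval is at least $1/\bar z_T$, and therefore
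\[
C\bar z_T-\frac h{8\bar z_T}\ge\bar\kappa+o(1)\qquad\text{as }T\to\infty.
\]
As $\bar\kappa\ge0$, this implies \eqref{eq:mean}.
\end{proof}

\begin{prop}\label{prop:infinite}
Let $n\le4$, and let $\mu$ be an ergodic probability measure on $\mathcal G_s(K)$ with $\bar\kappa=\int\kappa\,\dd\mu\ge0$. If $\mu$ is not carried by a periodic lightlike geodesic, then
\[
\lim_{h\to0^+}\frac{V(s+h)-V(s)}h=+\infty.
\]
\end{prop}
\begin{proof}
Since $n\le4$ and $\delta_0\le1$, the sets given by Lemma~\ref{lem:diamond} have volume at least $c_0\delta^2$. This is the only place where the dimension is used.

If $\bar\kappa>0$, apply Lemma~\ref{lem:riccati} to a $\mu$-typical orbit. For every small $h$, the function $z$ takes a value greater than $\bar\kappa/(2C)$. By Lemma~\ref{lem:diamond}, $V$ has a jump to the right of $s$, and we are done.

Now let $\bar\kappa=0$. Then $\mu$ is not carried by a closed orbit, and by ergodicity almost no orbit is closed. If the orbit of $v\in\mathcal G_s(K)$ is not closed, then $c_v$ is injective. Indeed, at a double point the two velocities would be distinct future lightlike unit vectors. Switching branches there would give a broken causal curve between two points of the achronal set $\partial F_s$.

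Put $b=(8C)^{-1/2}$ and fix an integer $m\ge2$. For $\rho>0$, let $G_\rho$ be the set of $v\in\mathcal G_s(K)$ for which the $m$ arcs
\[
c_v\big([(2j+1)\ell,(2j+2)\ell]\big),\qquad j=0,\ldots,m-1,
\]
have mutual distances greater than $\rho$. By injectivity we can fix $\rho$ with $\mu(G_\rho)>1-b/(4m)$. By Birkhoff's theorem there is an orbit $c$ along which $\kappa$ has mean zero, and for which the times $t>0$ with $\dot c(t)\notin G_\rho$ have density less than $b/(4m)$.

Let $h<h_0$ be so small that $2C_1(m\sqrt h)^{1/2}<\rho$, and let $z$ be given by Lemma~\ref{lem:riccati}. If $z(t)>m\sqrt h$ for some $t$, then Lemma~\ref{lem:diamond} gives
\[
V(s+h)-V(s)\ge c_0m^2h.
\]
Otherwise $z\le m\sqrt h$ everywhere. The function $Z(t)=\frac1m\sum_{j=0}^{m-1}z(t+2j\ell)$ satisfies the same bound, and its lower mean is at least $b\sqrt h$. The times with $\dot c(t)\notin G_\rho$ contribute at most $b\sqrt h/4$ to this mean. So there is $t_0>0$ with $\dot c(t_0)\in G_\rho$ and $Z(t_0)\ge b\sqrt h/2$. Apply Lemma~\ref{lem:diamond} at the $m$ instants $t_0+2j\ell$. By the choice of $h$ the resulting sets are disjoint, and so
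\[
V(s+h)-V(s)\ge c_0\sum_{j=0}^{m-1}z(t_0+2j\ell)^2\ge c_0\,m\,Z(t_0)^2\ge\tfrac14c_0b^2m\,h.
\]
Thus one of these two estimates holds for every sufficiently small $h$. Since $m$ is arbitrary, and $c_0$ and $b$ do not depend on it, the result follows.
\end{proof}

\subsection{A Sard theorem for horizons}
Periodic generators are handled by the classical theorem of Sard. The following lemma is a one-parameter form of the generic absence of periodic light rays proved in \cite{BilJavPic}.

\begin{lem}\label{lem:periodic}
For almost every $s\in I$, the metric $\g_s$ has no periodic lightlike geodesic.
\end{lem}
\begin{proof}
Let $\gamma_0$ be an affinely parameterized lightlike $\g_{s_0}$-geodesic of period $1$, and fix a large integer $m$. Take $s$ near $s_0$ and $x=(x_j)_{j\in\Z/m}$ near $(\gamma_0(j/m))_j$. Let $\gamma_{x,s}$ be the closed curve that joins consecutive points by short $\g_s$-geodesics, each in time $1/m$, and set
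\[
E(x,s)=\tfrac12\int_0^1\g_s(\dot\gamma_{x,s},\dot\gamma_{x,s}).
\]
This function is smooth. Each segment is a critical point of the action with fixed endpoints, so $\partial_sE=-\frac12\int\gR(\dot\gamma_{x,s},\dot\gamma_{x,s})<0$. Hence $\{E=0\}$ is a smooth finite dimensional manifold.

A lightlike $\g_s$-geodesic of period $1$ near $\gamma_0$ gives a point where $E=0$ and $\partial_xE=0$. This is a critical point of the function $s$ on $\{E=0\}$, and so the corresponding values of $s$ form a null set. Countably many such neighborhoods cover all the pairs $(\gamma_0,s_0)$.
\end{proof}

\begin{teo}[Nondegeneracy of almost every horizon]\label{thm:sard}
Let $\dim N\le4$, and let $(F_s)_{s\in I}$ be a monotone family of future sets. Then for almost every $s\in I$ the set $\mathcal G_s(K)$ is blue-shifting for every compact $K\subset N$. In particular, for these $s$ every imprisoned generator of $\partial F_s$ is future incomplete.
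\end{teo}
\begin{proof}
Exhaust $N$ by compact sets $K_j$ with $K_j\subset\mathrm{int}\,K_{j+1}$. The functions $s\mapsto\mathrm{vol}(F_s\cap K_{j+1})$ are monotone. So for almost every $s$ they all have a finite derivative, and $\g_s$ has no periodic lightlike geodesic. For such $s$, Proposition~\ref{prop:infinite} shows that no $\mathcal G_s(K_j)$ carries an ergodic measure with $\int\kappa\,\dd\mu\ge0$. Hence all these sets are blue-shifting.
\end{proof}

\section{The completeness problem}
\label{sec:completeness}

\subsection{Causally restricted metrics}
Let $M$ be a compact connected manifold without boundary, with a fixed metric $\gR$. Let $\Met(M,1;k)$ be the space of Lorentzian metrics of class $C^k$ on $M$, with the $C^k$-topology, $2\le k\le\infty$. Tensors are lifted to coverings without change of notation. Recall that a spacetime is \emph{totally vicious} if the chronological future of each of its points is the whole manifold.

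\begin{defin}\label{def:restricted}
A metric $\g\in\Met(M,1;k)$ is \emph{causally restricted} if there is a finite connected covering $M'$ of $M$ on which $\g$ is time-oriented and one of the following holds:
\begin{itemize}
\item[(a)] $(M',\g)$ is not totally vicious;
\item[(b)] $b_1(M')\ge2$, and some nonzero $\alpha\in H^1(M';\R)$ is nonnegative on all closed future timelike curves.
\end{itemize}
\end{defin}

Both conditions pass to metrics with narrower cones.

\begin{rem}
The causally restricted metrics have nonempty interior whenever $M$ carries a nowhere vanishing vector field. Indeed, by a local modification one can give the field a periodic orbit, with a tubular neighborhood into which it points strictly. Every metric with sufficiently narrow cones around this field satisfies (a). Condition (b) holds, also on an open set of metrics, when $b_1(M)\ge2$ and there is a closed $1$-form that is everywhere timelike.
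\end{rem}

We say that $\g\in\Met(M,1;k)$ is \emph{robustly incomplete} if every metric in some $C^2$-neighborhood of $\g$ has a nonempty blue-shifting set. Such metrics form an open set, and they all have incomplete lightlike geodesics. We will obtain them from two sources: horizons that persist when the cones are widened, and closed lightlike geodesics.

Until the proof of Theorem~\ref{thm:main}, $\g$ is smooth and it is time-oriented by a vector field $X$ on a finite connected covering $M'$. We fix $\varepsilon>0$ so small that, for all $s\in[-\varepsilon,0]$, the tensor $\g_s$ is Lorentzian and $X$ is $\g_s$-timelike.

\subsection{Persistent horizons}

\begin{defin}
The family $\g_s$ has a \emph{persistent horizon} over an open interval $I\subset\left]-\varepsilon,0\right[$ if there are a connected covering $N$ of $M'$, a compact set $K\subset N$, and a closed curve $\lambda$ in $N$ that is future $\g_s$-timelike for all $s\in I$, such that the sets $F_s=I_s^+(\lambda)$ satisfy
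\[
F_s\ne N\quad\text{and}\quad\overline{F_{s'}}\setminus F_s\subset K\qquad\text{for all }s\le s'\text{ in }I.
\]
\end{defin}

\begin{prop}\label{prop:persistent}
If $\dim M\le4$ and there is a persistent horizon over $I$, then $\g_s$ is robustly incomplete for almost every $s\in I$.
\end{prop}
\begin{proof}
Let $K'$ be a compact neighborhood of $K$. By Theorem~\ref{thm:sard}, for almost every $s$ the set $\mathcal G_s(K)$ is blue-shifting, say with time $T$, and $V(r)=\mathrm{vol}(F_r\cap K')$ is continuous at $s$. Fix such an $s$. We claim that
\begin{equation}\label{eq:squeeze}
\bigcap_{h>0}\big(\overline{F_{s+h}}\setminus F_{s-h}\big)\subset\partial F_s.
\end{equation}
Let $x$ belong to the left hand side, so that $x\in K$. A compact $\g_s$-timelike curve is $\g_{s-h}$-timelike for small $h$, and hence $x\notin F_s$. Moreover $I_s^+(x)\subset F_{s+h}$ for all $h>0$. If $x\notin\overline{F_s}$, then $(I_s^+(x)\cap K')\setminus\overline{F_s}$ has positive volume, which contradicts the continuity of $V$. This proves \eqref{eq:squeeze}.

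Let $\g^j\to\g_s$ in the $C^2$-topology on $M$, and let $F^j$ be the chronological future of $\lambda$ in $(N,\g^j)$. For each small $h$ and all large $j$, the cones of $\g^j$ lie between those of $\g_{s-h}$ and $\g_{s+h}$. Then $F_{s-h}\subset F^j\subset F_{s+h}$, and $\partial F^j$ is a nonempty subset of $\overline{F_{s+h}}\setminus F_{s-h}\subset K$.

The boundary $\partial F^j$ does not meet the compact set $\lambda$, since $\lambda\subset F^j$. Therefore each of its points is the future endpoint of a past inextendible lightlike geodesic contained in $\partial F^j$ \cite[\S6.3]{HawEll}. Passing to the $\alpha$-limit set of such an orbit, we see that the set $\mathcal G^j$ of imprisoned generators of $\partial F^j$ is not empty.

For large $j$ the set $\mathcal G^j$ is blue-shifting with time $T$. Otherwise, along a subsequence, there would be vectors $v_j\in\mathcal G^j$ converging to some $v$, for which the corresponding integrals over $[0,T]$ are nonnegative. By \eqref{eq:squeeze} we would have $v\in\mathcal G_s(K)$, and also $\int_0^T\kappa(\varphi^tv)\,\dd t\ge0$, which is impossible. The projection of $\mathcal G^j$ to $SM$ is then a nonempty blue-shifting set for $\g^j$.
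\end{proof}

\subsection{Homology of closed timelike curves}
Let $\Sigma_s\subset H_1(M';\R)$ be the set of classes of closed future $\g_s$-timelike curves in $M'$. It lies in the integral lattice. Let $\mathcal T_s$ be the cone of nonnegative linear combinations of its elements. Both sets increase with $s$.

\begin{lem}\label{lem:polyhedral}
For $s<s'$ in $[-\varepsilon,0]$ there are $v_1,\ldots,v_r\in\Sigma_{s'}$ and $a>0$ such that every closed future $\g_s$-timelike curve of length $L\ge1$ has class $\sum n_iv_i$, with integers $n_i\ge0$ and $\sum n_i\ge aL$. In particular, the rational polyhedral cone $P(s,s')$ generated by the $v_i$ satisfies
\[
\mathcal T_s\subset P(s,s')\subset\mathcal T_{s'}.
\]
\end{lem}
\begin{proof}
Choose vector fields $Z_1,\ldots,Z_d$ that span $TM'$, and for $w\in\R^d$ let $\Psi_w$ be the time one map of $\sum w_iZ_i$. By compactness there is $\eta>0$ with the following property. If $\gamma$ is future $\g_s$-timelike with unit speed, and $|w(t)|,|\dot w(t)|\le2\eta$, then $t\mapsto\Psi_{w(t)}(\gamma(t))$ is future $\g_{s'}$-timelike with speed at most $2$. Choose a finite set $Q\subset M'$ so dense that every point is sent into $Q$ by some $\Psi_w$ with $|w|\le\eta$.

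Consider the finite directed graph with vertex set $Q$ that has one edge for each homotopy class, with fixed endpoints, containing a future $\g_{s'}$-timelike curve of length at most $4$. Let the $v_i$ be the homology classes of its simple cycles.

Given a closed curve $\gamma$ as in the statement, cut it into arcs of length between $1$ and $2$. At each cut point choose $w$, with $|w|\le\eta$, that sends the point into $Q$, and interpolate $w$ linearly. This deforms $\gamma$ into a closed walk in the graph with at least $L/2$ edges. The walk decomposes into simple cycles, each with at most $\#Q$ edges, so we can take $a=1/(2\#Q)$. For the last assertion, replace curves of length less than $1$ by iterates.
\end{proof}

The following alternative holds in every dimension.

\begin{prop}\label{prop:alternative}
Suppose that $(M',\g)$ satisfies (a) or (b) of Definition~\ref{def:restricted}. Then either there is a persistent horizon over some interval, or $\g_s$ has a closed lightlike geodesic for some $s\in\left]-\varepsilon,0\right[$.
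\end{prop}
\begin{proof}
All parameters below lie in $\left]-\varepsilon,0\right[$.

\smallskip\noindent\emph{Case 1: $(M',\g_{s_1})$ is not totally vicious for some $s_1$.} This includes the case where (a) holds. Take $p$ with $I_{s_1}^+(p)\ne M'$, and take $s_0<s_1$. In positive time, the flow of $X$ maps the compact set $\overline{I^+_{s_1}(p)}$ into $I^+_{s_1}(p)$. So it has a recurrent point $q\in I^+_{s_1}(p)$. Let $q'$ be a later point on the orbit of $q$. The orbit of $q'$ comes back to the open neighborhood $I_{s_0}^-(q')$ of $q$, and so $q'$ lies on a closed future $\g_{s_0}$-timelike curve $\lambda$. Since $I^+_{s_1}(\lambda)\subset I^+_{s_1}(p)$, we have a persistent horizon over $\left]s_0,s_1\right[$ with $N=K=M'$.

From now on all the metrics $\g_s$ are totally vicious on $M'$, and (b) holds.

\smallskip\noindent\emph{Case 2: there are $s_0<s_1$ and a nonzero $\beta\in H^1(M';\Z)$ that is nonnegative on $\Sigma_{s_1}$ and vanishes on some closed future $\g_{s_0}$-timelike curve $\lambda$.} We may assume that $\beta$ is primitive. Let $\omega$ be a closed form representing it. On the associated infinite cyclic covering $N$ we have $\omega=\dd\Omega$, where $\Omega:N\to\R$ is proper and onto. Lift $\lambda$ to a closed curve in $N$ through a point $\tilde p$ lying over $p$, and normalize $\Omega(\tilde p)=0$. Then $F_s=I_s^+(\tilde p)$.

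By total viciousness and compactness, there is $D$ such that any two points of $M'$ are joined by a future $\g_{s_0}$-timelike curve with $|\int\omega|\le D$. Closing up a future $\g_{s_1}$-timelike curve issuing from $p$ by such a curve, and using that $\beta\ge0$ on $\Sigma_{s_1}$, we get
\[
F_{s_1}\subset\{\Omega\ge-D\}.
\]

Let $A$ be the semigroup of the values of $\beta$ on closed future $\g_{s_0}$-timelike curves through $p$, and let $e\Z$ be the group that it generates. The integral of $\omega$ along a future $\g_{s_0}$-timelike curve from $p$ to $x$ is independent of the curve modulo $e\Z$, since all these curves can be closed up by the same return curve. This defines a map $M'\to\R/e\Z$. Its differential is $\omega$, because the endpoint of a timelike curve can be moved freely by small amounts. So all periods of $\omega$ lie in $e\Z$, and $e\Z=\Z$.

Being a semigroup of nonnegative integers that generates $\Z$, the set $A$ contains all integers from some $m_0$ on. Thus any point of $N$ with $\Omega\ge m_0+D$ is reached from $\tilde p$ by lifting a timelike loop at $p$ followed by a timelike curve with $|\int\omega|\le D$. That is,
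\[
F_{s_0}\supset\{\Omega\ge m_0+D\}.
\]
We have a persistent horizon over $\left]s_0,s_1\right[$, with $K=\Omega^{-1}([-D,m_0+D])$.

\smallskip\noindent\emph{Case 3: neither of the above.} We claim that
\begin{equation}\label{eq:interior}
\Sigma_s\subset\mathrm{int}\,\mathcal T_{s'}\qquad\text{whenever }s<s'.
\end{equation}
Take $s<s''<s'$ and $v\in\Sigma_s\subset P(s'',s')$. If $v$ were not an interior point of this rational polyhedral cone, some nonzero integral class would be nonnegative on the cone, hence on $\Sigma_{s''}$, and would vanish on $v$. This is Case~2, and \eqref{eq:interior} follows. Since $\alpha\ne0$ and $\alpha\ge0$ on $\mathcal T_{s'}$, we deduce that $\alpha>0$ on every $\Sigma_s$.

Fix $s_0<s'<s_1$ and put $P=P(s_0,s')$. This is a closed cone, different from $\{0\}$, and $\alpha>0$ on $P\setminus\{0\}$. Since $b_1(M')\ge2$, its boundary contains a nonzero vector. By \eqref{eq:interior}, applied to the generators of $P$, this vector is interior to $\mathcal T_{s_1}$. Hence $\mathcal T_{s_1}\not\subset P$, and there is a class $v\in\Sigma_{s_1}\setminus\Sigma_{s_0}$.

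Let $s_*=\inf\{s:v\in\Sigma_s\}$. The condition $v\in\Sigma_s$ is open in $s$, so $s_0\le s_*<s_1$ and $v\notin\Sigma_{s_*}$. Apply Lemma~\ref{lem:polyhedral} to $s_1<s_1/2$. As $\alpha$ is positive on the finitely many generators, the closed future $\g_{s_1}$-timelike curves in the class $v$ have bounded length.

Choose closed future $\g_s$-timelike curves in this class, with $s\downarrow s_*$. By the Arzel\`a--Ascoli theorem they subconverge to a closed Lipschitz curve in the class $v\ne0$. The limit is future $\g_s$-causal for every $s>s_*$, and therefore for $s=s_*$. It cannot be deformed into a closed $\g_{s_*}$-timelike curve, because $v\notin\Sigma_{s_*}$. Hence it is an unbroken closed lightlike pregeodesic of $\g_{s_*}$, and we project it to $M$.
\end{proof}

\subsection{Genericity of incompleteness}

\begin{teo}[Generic incompleteness]\label{thm:main}
Let $\dim M\le4$ and $2\le k\le\infty$. Every causally restricted metric in $\Met(M,1;k)$ is a $C^k$-limit of smooth robustly incomplete metrics. In particular, the causally restricted metrics that are lightlike complete form a nowhere dense subset of $\Met(M,1;k)$.
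\end{teo}
\begin{proof}
Narrowing the cones slightly and then smoothing, we approximate the given metric by a smooth causally restricted metric $\g$. Apply Proposition~\ref{prop:alternative} with $\varepsilon$ arbitrarily small. If there is a persistent horizon, then by Proposition~\ref{prop:persistent} some $\g_s$ with $|s|<\varepsilon$ is robustly incomplete. Otherwise some such $\g_s$ has a closed lightlike geodesic, and by Proposition~\ref{prop:closed} it is a $C^\infty$-limit of robustly incomplete metrics. This proves the first assertion.

It follows that the lightlike complete, causally restricted metrics lie in the boundary of the open set of robustly incomplete metrics. The boundary of an open set is nowhere dense.
\end{proof}

\begin{cor}\label{cor:tori}
Let $n\le4$ and $2\le k\le\infty$. Every metric in $\Met(\mathbb T^n,1;k)$ without contractible closed timelike curves is a $C^k$-limit of robustly incomplete metrics. In a $C^0$-neighborhood of a translation invariant Lorentzian metric, the robustly incomplete metrics are $C^k$-open and dense.
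\end{cor}
\begin{proof}
Pass to a time-oriented finite covering, which is again a torus, and suppose that both (a) and (b) fail there. A convex cone that lies in no closed half-space is the whole space. So the classes of finitely many closed future timelike curves $\gamma_1,\ldots,\gamma_r$ positively span $H_1(\mathbb T^n;\R)$. By total viciousness, some closed future timelike curve $\gamma_0$ meets all of them. The class $-[\gamma_0]$ is a nonnegative rational combination of the $[\gamma_i]$. Inserting copies of the $\gamma_i$ into an iterate of $\gamma_0$, we obtain a closed timelike curve that is null-homologous, hence contractible. This proves the first assertion.

For the second, a constant timelike $1$-form remains timelike for all $C^0$-close metrics, and so these satisfy (b).
\end{proof}

A Lorentzian plane has no closed timelike curves. For $n=2$ the corollary therefore applies to all metrics, and it recovers the generic incompleteness recalled in the Introduction.

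\section{Further incompleteness results}
\label{sec:further}

We first spell out Theorem~\ref{thm:sard} for Cauchy horizons. Let $N$, $X$ and $\g_s$, $s\in I$, be as in Section~\ref{sec:horizons}; here $N$ need not be compact. Let $S\subset N$ be a properly embedded hypersurface without boundary that is spacelike for all the $\g_s$. Assume that $S$ separates $N$ into two open sets $N_-$ and $N_+$, with $X$ pointing from $N_-$ to $N_+$. Denote by $D_s^+(S)$ and $H_s^+(S)$ its future domain of dependence and its future Cauchy horizon. Following \cite{Haw}, the horizon is \emph{compactly generated} if its generators, followed into the past, enter a fixed compact set and remain there.

\begin{cor}\label{cor:cauchy}
Let $\dim N\le4$. For almost every $s\in I$, every compact invariant set of future directed generators of $H_s^+(S)$ is blue-shifting. For these $s$, if $H_s^+(S)$ is nonempty and compactly generated, then it contains a future incomplete lightlike geodesic.
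\end{cor}
\begin{proof}
Let $F_s$ be the set of points of $N_+$ that are the future endpoint of a past inextendible $\g_s$-timelike curve missing $S$. By \cite[Proposition~6.5.1]{HawEll} it equals $N_+\setminus\overline{D_s^+(S)}$, and so it is open. It is clear from the definition that $(F_s)$ is a monotone family of future sets. If $x\in H_s^+(S)$, then $x\notin F_s$ and $I_s^+(x)\subset F_s$. Hence $H_s^+(S)\subset\partial F_s$, and Theorem~\ref{thm:sard} applies. In the compactly generated case, the $\alpha$-limit set of any generator is a nonempty compact invariant set.
\end{proof}

Finally, a blue-shifting set attracts geodesics of the other two causal characters.

\begin{prop}\label{prop:three}
Let $M$ be compact and $k\ge3$. If $\g\in\Met(M,1;k)$ has a nonempty blue-shifting set, then it has incomplete timelike, lightlike and spacelike geodesics. Thus, for $k\ge3$, the last assertion of Theorem~\ref{thm:main} also holds for timelike and for spacelike completeness.
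\end{prop}
\begin{proof}
Let $\mu$ be an ergodic measure on the blue-shifting set, so that $\bar\kappa=\int\kappa\,\dd\mu<0$. The function $q(v)=\g(v,v)$ on $SM$ satisfies $\dot q=2\kappa q$ along the flow. At a lightlike vector $v$ we have $\dd q_v\ne0$, and
\[
\dd q_{\varphi^tv}\circ\dd\varphi^t=\exp\Big(2\int_0^t\kappa(\varphi^rv)\,\dd r\Big)\,\dd q_v.
\]
By ergodicity there is an Oseledets subbundle $E$, with exponent $\chi$, on which $\dd q$ is almost everywhere nonzero. By the identity above, the norm of $\dd q|_E$ at $\varphi^tv$ is $e^{(2\bar\kappa-\chi)t+o(t)}$. Poincar\'e recurrence forces $\chi=2\bar\kappa<0$.

The flow is of class $C^2$, so Pesin's stable manifold theorem applies (see \cite{Rue}). Through $\mu$-almost every $v$ there is a $C^1$ disc, tangent to the sum of the Oseledets spaces with negative exponent, whose orbits approach that of $v$ exponentially. Since $\dd q|_E\ne0$, the function $q$ takes both signs on this disc. Along all the orbits through the disc, $\kappa$ has mean $\bar\kappa<0$. By \eqref{eq:affine} the corresponding geodesics are incomplete.
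\end{proof}

\appendix
\section{Perturbation of a closed lightlike geodesic}
\label{sec:app}

\begin{prop}\label{prop:closed}
Let $\g$ be a smooth Lorentzian metric, on a compact manifold of any dimension, that has a closed lightlike geodesic. Then $\g$ is a $C^\infty$-limit of robustly incomplete metrics.
\end{prop}
\begin{proof}
Let $c:\R/L\Z\to M$ be the closed geodesic, parameterized by $\gR$-arclength, with $L$ its least period. At a double point the two velocities are independent. Indeed, equal velocities would contradict the minimality of $L$, and opposite ones would force $\dot c$ to vanish halfway between the two instants. So $c$ has finitely many multiple points.

We use perturbations $\g+\theta f\gR$, where $\theta\in\R$ is small and $f$ vanishes along $c$. The function $f$ is supported in thin tubes around arcs that contain no multiple point, so its normal derivatives along these arcs can be prescribed freely.

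\smallskip\noindent\emph{Step 1: we may assume that $\int_0^L\kappa(\dot c)\,\dd t<0$.} Let $\zeta\ge0$ be a nonzero bump function on one such arc. The covector $\g(\dot c,\cdot)$ annihilates $\dot c$, so we can choose $f$ with $\dd f=2\zeta\,\g(\dot c,\cdot)$ along $c$. By the Koszul formula, the perturbed connection $\nabla^\theta$ satisfies
\[
2\g\big(\nabla^\theta_{\dot c}\dot c-\nabla_{\dot c}\dot c,\,\cdot\,\big)=-\theta\,\dd f .
\]
Thus $c$ remains a closed lightlike geodesic, and $\kappa$ is replaced by $\kappa-\theta\zeta$. This makes the integral nonzero. We then reverse $c$ if necessary.

\smallskip\noindent\emph{Step 2: the linearized return map.} Consider the return map of $\varphi$ in the manifold of lightlike unit vectors. A fixed vector of its differential gives a variational field $W$ along $c$, periodic modulo $\R\dot c$, with
\[
W''-\kappa W'+R(W,\dot c)\dot c\in\R\dot c,\qquad\g(W',\dot c)=0.
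\]
Here $R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. The periodic function $z=\g(W,\dot c)$ satisfies $\dot z=\kappa z$, so it vanishes by Step~1. Hence $W$ defines a periodic section of the bundle $\dot c^\perp/\R\dot c$, on which $\g$ is positive definite, and this section solves
\begin{equation}\label{eq:screen}
W''-\kappa W'+\mathcal RW=0,\qquad\mathcal RW=R(W,\dot c)\dot c .
\end{equation}
If the section vanishes, the variation is tangent to the orbit. So it suffices to arrange that \eqref{eq:screen} has no nonzero periodic solution; then $1$ is not an eigenvalue of the linearized return map.

\smallskip\noindent\emph{Step 3: removal of periodic solutions.} Take a smooth function $\zeta:\R/L\Z\to[0,1]$ that vanishes near the multiple points and equals $1$ outside a set of small measure $\eta$. Choose $f$ with $\dd f=0$ along $c$, and with Hessian equal to $2\zeta\g$ on $\dot c^\perp/\R\dot c$. The perturbation preserves the $1$-jet of $\g$ along $c$. Since $\mathrm{Hess}f(\dot c,\cdot)=0$, it changes $\g(R(W,\dot c)\dot c,W)$ by $-\frac\theta2\mathrm{Hess}f(W,W)$. So $\mathcal R$ becomes $\mathcal R-\theta\zeta\,\mathrm{Id}$.

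The resulting differential equation makes sense for all real $\theta$. Pairing it with a periodic solution $W$ gives
\[
\tfrac12\int|W'|^2+\theta\int\zeta|W|^2\le C\int|W|^2,
\]
with $C$ independent of $\theta$ and $\zeta$. On the other hand, $\sup|W|^2\le C'\int(|W'|^2+|W|^2)$. Hence, if $\eta C'\le\frac12$,
\[
\int|W|^2\le2\int\zeta|W|^2+2\eta C'\int|W'|^2 .
\]
If also $4\eta CC'<1$, the two inequalities force $W=0$ for $\theta>2C$. Let $\mathcal P_\theta$ be the monodromy of the equation. Then $\det(\mathrm{Id}-\mathcal P_\theta)$ is an analytic function of $\theta$ that does not vanish identically, and so it is nonzero for all small $\theta\ne0$.

\smallskip
We have found a smooth metric, arbitrarily $C^\infty$-close to $\g$, with a closed lightlike orbit that is nondegenerate and on which $\kappa$ has negative integral. The manifold of lightlike unit vectors, and the flow on it, vary continuously in the $C^1$ sense when the metric varies in the $C^2$-topology. By the implicit function theorem, every $C^2$-close metric has a nearby closed lightlike orbit on which $\kappa$ has negative integral. This orbit is a blue-shifting set.
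\end{proof}

\end{document}
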